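\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf A short proof of concavity and equivalence for optimum design\\
with correlated observations}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent Abstract: P\'azman, Hainy and M\"uller showed that a suitable virtual
noise makes optimum design with correlated observations a convex problem, and
they characterized its solutions by an equivalence theorem. We derive both
results from one bilinear identity for the information matrix. Concavity follows
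by expanding a square, and the equivalence theorem by subtracting two instances
of the identity. The concavity proof uses no derivative, limit or inversion
formula, and zero design weights need no separate argument. We also correct the
constant in the suboptimality bound of the original preprint and show that the
corrected constant is sharp.

\section{Introduction and motivation}

For uncorrelated errors the information matrix is linear in the design measure,
and the theory of \citet{KW} rests on this fact. Correlation destroys the
linearity. The virtual noise method of \citet{PM} and \citet{MP} nevertheless
gives design measures a meaning, by attaching artificial noise to points of small
weight. \citet{PHM}, henceforth PHM, found a form of this noise for which the
design criterion is concave. This is their main result, and it leads to their
equivalence theorem and to a computable bound on the performance of every exact
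design.

Their proof computes second derivatives at measures of full support and reaches
the other measures, which include the exact designs, by passing to the limit.
A shorter route starts from a formula of \citet{Liu}, which \citet{HMP} identified
with the virtual noise information matrix. It relies on the matrix inversion
lemma and on the matrix convexity of the inverse.

The proof given here needs none of these tools. It works directly with the linear
system that defines the information matrix, and the only inequality it uses about
that matrix is that a square is nonnegative. Theorem and lemma numbers attributed
to PHM refer to their arXiv preprint.

\section{Problem description and theory}

\subsection{The setup}

Observations $y(x)=f^\T(x)\theta+\varepsilon(x)$, with $\theta\in\mathbb{R}^p$,
can be taken on a set $\X$ of $N$ points. The errors have mean zero and a known
positive definite covariance matrix $C$. Let $F$ be the $N\times p$ matrix with
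rows $f^\T(x)$. For a sample size $n\le N$, the design measures form the convex set
\[
\Xi=\Big\{\xi:\ \sum_{x\in\X}\xi(x)=1,\quad 0\le\xi(x)\le 1/n
\ \text{ for all }x\in\X\Big\}.
\]
An exact design puts weight $1/n$ on each of $n$ distinct points.

Fix $\kappa>0$. A point with $\xi(x)>0$ receives independent virtual noise of
variance $\kappa\{1/n-\xi(x)\}/\xi(x)$, and a point with $\xi(x)=0$ is not
observed. The resulting information matrix is
\begin{equation}\label{M}
M(\xi)=F'^\T\{C'+W'(\xi)\}^{-1}F'.
\end{equation}
Here a prime denotes restriction to $\supp(\xi)$, and $W'(\xi)$ is the diagonal
matrix of the virtual variances. For an exact design, \eqref{M} is the usual
information matrix. With the abbreviations
\[
S=C-\kappa I,\qquad \tau=\kappa/n,\qquad D_\xi=\diag\{\xi(\cdot)\}
\]
we have
\begin{equation}\label{split}
C'+W'(\xi)=S'+\tau (D'_\xi)^{-1}.
\end{equation}

Inequalities between symmetric matrices refer to the L\"owner ordering. A
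criterion $\Phi$ is a function on the positive semidefinite $p\times p$ matrices.
The value $-\infty$ is allowed on singular matrices, as for $\log\det$. A measure
is $\Phi$-optimal if it maximizes $\Phi\{M(\xi)\}$ over $\Xi$.

\subsection{Earlier proofs and related techniques}

PHM use four lemmas. Lemma~A1 shows, by differentiating twice, that the quadratic
forms of $M(\xi)$ are concave. Lemma~A2 supplies continuity at the boundary
through cofactor expansions. Lemma~A3 concerns directional derivatives of concave
functions, and Lemma~A4 computes these derivatives at the boundary from
partitioned inverses and an inversion identity.

For $\kappa<\lambda_{\min}(C)$, the sensor selection relaxation of \citet{Liu}
leads to
\[
M(\xi)=F^\T\big\{S^{-1}-S^{-1}(S^{-1}+\tau^{-1}D_\xi)^{-1}S^{-1}\big\}F.
\]
\citet[Proposition~3]{HMP} verify that this agrees with \eqref{M}, using the
inversion lemma and a separate argument for measures with zero weights. Matrix
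convexity of the inverse, or a Schur complement representation, then gives
concavity. This is the shortest earlier route known to us. It requires $S$ to be
invertible, so the value $\kappa=\lambda_{\min}(C)$ takes an additional limit,
and the equivalence theorem takes a further calculation.

The idea behind our proof is classical. If $S$ and $D_\xi$ are invertible, then
$(S+\tau D_\xi^{-1})^{-1}$ is the parallel sum of $S^{-1}$ and $D_\xi/\tau$, and
parallel sums are concave because they obey a minimum principle \citep{AD,AT}.
\citet[Chapter~3]{Puk} likewise treats information matrices for parameter
subsystems as minima of linear functions. We invoke none of these results. Our
contribution is an identity in which neither $S^{-1}$ nor $D_\xi^{-1}$ occurs. It
holds on all of $\Xi$ and yields the minimum principle as well as the derivative
needed for the equivalence theorem.

\subsection{Concavity under virtual noise}

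\begin{theorem}\label{t1}
Let $0<\kappa\le\lambda_{\min}(C)$. For all $\mu,\nu\in\Xi$ and $\alpha\in[0,1]$,
\[
M\{(1-\alpha)\mu+\alpha\nu\}\ \ge\ (1-\alpha)M(\mu)+\alpha M(\nu).
\]
Hence $\xi\mapsto\Phi\{M(\xi)\}$ is concave on $\Xi$ for every concave increasing
criterion $\Phi$.
\end{theorem}

The proof is in Section~\ref{a1}. The statement contains Theorem~1 of PHM, which
assumes in addition that $\Phi$ is continuous and that $\kappa<\lambda_{\min}(C)$.
It also covers the endpoint $\kappa=\lambda_{\min}(C)$, which their journal
version admits \citep[see][]{HMP}. Continuity of $M$ on $\Xi$ is not needed for
the proof, and is obtained as a by-product in Section~\ref{a2}.

\subsection{Equivalence theorem}

Following PHM, put
\[
T(\xi)=(SD_\xi+\tau I)^{-1},\qquad
h(x,\xi)=\big[\,T(\xi)F\;\nabla\Phi\{M(\xi)\}\;F^\T T^\T(\xi)\,\big]_{x,x}.
\]
The existence of the inverse is shown in Section~\ref{a2}.

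\begin{theorem}\label{t2}
Let $0<\kappa\le\lambda_{\min}(C)$, and let $\Phi$ be concave and either
increasing or nonnegative. Let $\bar\xi\in\Xi$ be such that $M(\bar\xi)$ is
nonsingular and $\Phi$ is differentiable at $M(\bar\xi)$. Define
\[
\Delta(\bar\xi)=\max_{z_1,\dots,z_n}\ \frac1n\sum_{i=1}^n h(z_i,\bar\xi)
-\sum_{x\in\X}\bar\xi(x)h(x,\bar\xi),
\]
where $z_1,\dots,z_n$ range over distinct points of $\X$. Then $\bar\xi$ is
$\Phi$-optimal if and only if $\Delta(\bar\xi)\le0$. Moreover, if
$\Delta(\bar\xi)\le\delta$, then
\begin{equation}\label{bound}
\Phi\{M(\bar\xi)\}\ \ge\ \sup_{\xi\in\Xi}\Phi\{M(\xi)\}-\frac{\kappa}{n}\,\delta.
\end{equation}
\end{theorem}

The proof is in Section~\ref{a2}.

\begin{remark}\label{rem}
The characterization of optimality is that of Theorem~2 of PHM, whose proof and
subsequent remark also take the $z_i$ to be distinct. Their preprint states
\eqref{bound} with $\delta$ in place of $\kappa\delta/n$. For $\kappa\le n$ that
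statement follows from \eqref{bound}. For $\kappa>n$ it can fail, as
Section~\ref{ex2} shows. The factor $\kappa/n$ is present in their directional
derivative and is lost only in the last step. We have not checked how the bound
is stated in the journal version.
\end{remark}

\section{Examples}

\subsection{Example 1: an exact design}

The proofs use two $N\times p$ matrices, $V_\xi$ and $R_\xi$, defined in
Section~\ref{a1}. Both have a familiar meaning when $\xi$ is an exact design with
support $\Tc$. The rows of $V_\xi$ on $\Tc$ form $C^{-1}(\Tc)F(\Tc)$, and the
other rows vanish. Since $S$ and $C$ agree off the diagonal, the row of
$\tau R_\xi$ at a point $x\notin\Tc$ is
\[
f^\T(x)-C(x,\Tc)\,C^{-1}(\Tc)F(\Tc).
\]
This is the error made when the regressors at $x$ are predicted from $\Tc$ by
simple kriging. It is finite although the virtual variance at $x$ is infinite,
which explains why working with $R_\xi$ avoids limits at the boundary.

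\subsection{Example 2: the constant in the bound}\label{ex2}

Take $p=1$, $\Phi(M)=M$, $N=2n$ and $C=cI$ with $c\ge\kappa$. Let $f=1$ on the
first $n$ points and $f=2$ on the last $n$ points, and let $\bar\xi$ and $\mu$ be
the exact designs on these two sets, respectively. The matrix $T(\bar\xi)$ is
diagonal, with entries $n/c$ on the first set and $n/\kappa$ on the second. Thus
\[
\delta:=\Delta(\bar\xi)=\frac{4n^2}{\kappa^2}-\frac{n^2}{c^2},
\qquad M(\mu)-M(\bar\xi)=\frac{3n}{c}.
\]
As $c\downarrow\kappa$, the ratio of the second quantity to the first tends to
$\kappa/n$. So for no pair $(\kappa,n)$ can the constant in \eqref{bound} be
lowered, even under the strict inequality $\kappa<\lambda_{\min}(C)$. For
instance, $n=1$, $\kappa=5$ and $c=10$ give $\delta=0.15$, while $\mu$ improves
on $\bar\xi$ by $0.3$.

\section{Discussion}

Both theorems come from the identity \eqref{key} below. The assumption on
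$\kappa$ enters only through $S\ge0$, which makes the square in \eqref{square}
nonnegative. That square is exactly the gap between $M$ and its tangent at $\xi$.
The tangent is therefore available at every design measure, so a cutting-plane
algorithm can linearize at exact designs as well as at measures of full support.

\begin{thebibliography}{99}

\bibitem[Anderson and Duffin(1969)]{AD}
Anderson, W.~N. and Duffin, R.~J. (1969). Series and parallel addition of
matrices. \emph{J. Math. Anal. Appl.} 26, 576--594.

\bibitem[Anderson and Trapp(1975)]{AT}
Anderson, W.~N. and Trapp, G.~E. (1975). Shorted operators II.
\emph{SIAM J. Appl. Math.} 28, 60--71.

\bibitem[Hainy et~al.(2025)]{HMP}
Hainy, M., M\"uller, W.~G. and P\'azman, A. (2025). Practical aspects of the
virtual noise convex optimum design approach for correlated responses.
arXiv:2504.17651.

\bibitem[Kiefer and Wolfowitz(1960)]{KW}
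Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems.
\emph{Canad. J. Math.} 12, 363--366.

\bibitem[Liu et~al.(2016)]{Liu}
Liu, S., Chepuri, S.~P., Fardad, M., Masazade, E., Leus, G. and Varshney, P.~K.
(2016). Sensor selection for estimation with correlated measurement noise.
\emph{IEEE Trans. Signal Process.} 64, 3509--3522.

\bibitem[M\"uller and P\'azman(2003)]{MP}
M\"uller, W.~G. and P\'azman, A. (2003). Measures for designs in experiments with
correlated errors. \emph{Biometrika} 90, 423--434.

\bibitem[P\'azman et~al.(2022)]{PHM}
P\'azman, A., Hainy, M. and M\"uller, W.~G. (2022). A convex approach to optimum
design of experiments with correlated observations. \emph{Electron. J. Stat.} 16,
5659--5691. Preprint arXiv:2103.02989 (2021).

\bibitem[P\'azman and M\"uller(1998)]{PM}
P\'azman, A. and M\"uller, W.~G. (1998). A new interpretation of design measures.
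In \emph{MODA 5: Advances in Model-Oriented Data Analysis and Experimental
Design}. Physica-Verlag, Heidelberg.

\bibitem[Pukelsheim(2006)]{Puk}
Pukelsheim, F. (2006). \emph{Optimal Design of Experiments}. SIAM, Philadelphia.

\end{thebibliography}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem 1 on concavity}\label{a1}

For $\xi\in\Xi$, let $V_\xi$ be the $N\times p$ matrix that equals
$\{C'+W'(\xi)\}^{-1}F'$ on $\supp(\xi)$ and has zero rows elsewhere. Put
$R_\xi=(F-SV_\xi)/\tau$. Then
\begin{equation}\label{VR}
M(\xi)=F^\T V_\xi,\qquad F=SV_\xi+\tau R_\xi,\qquad V_\xi=D_\xi R_\xi .
\end{equation}
The first two relations restate the definitions. In the third, both sides vanish
off the support, and on the support \eqref{split} gives
$\tau R'_\xi=F'-S'V'_\xi=\tau(D'_\xi)^{-1}V'_\xi$.

In $M(\mu)=F^\T V_\mu$, substitute the second relation at $\xi$ and the third at
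$\mu$. This gives
\begin{equation}\label{key}
\boxed{\,M(\mu)=V_\xi^\T S\,V_\mu+\tau R_\xi^\T D_\mu R_\mu\,}
\qquad\text{for all }\xi,\mu\in\Xi .
\end{equation}

Define $Q_\xi(\mu)=V_\xi^\T S\,V_\xi+\tau R_\xi^\T D_\mu R_\xi$, which is affine
in $\mu$. Since $S\ge0$ and $D_\mu\ge0$,
\begin{equation}\label{square}
0\ \le\ (V_\xi-V_\mu)^\T S\,(V_\xi-V_\mu)
+\tau(R_\xi-R_\mu)^\T D_\mu(R_\xi-R_\mu)\ =\ Q_\xi(\mu)-M(\mu).
\end{equation}
To check the equality, expand. The terms quadratic in $(V_\xi,R_\xi)$ give
$Q_\xi(\mu)$. The mixed terms give $-2M(\mu)$, by \eqref{key} and its transpose.
The remaining terms give $M(\mu)$, by \eqref{key} with $\xi=\mu$.

Thus $Q_\xi(\mu)\ge M(\mu)$, with equality at $\mu=\xi$. For
$\xi=(1-\alpha)\mu+\alpha\nu$ we conclude that
\[
M(\xi)=Q_\xi(\xi)=(1-\alpha)Q_\xi(\mu)+\alpha Q_\xi(\nu)
\ \ge\ (1-\alpha)M(\mu)+\alpha M(\nu).
\]
If $\Phi$ is increasing and concave, it follows that
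\[
\Phi\{M(\xi)\}\ge\Phi\{(1-\alpha)M(\mu)+\alpha M(\nu)\}
\ge(1-\alpha)\Phi\{M(\mu)\}+\alpha\Phi\{M(\nu)\}.\tag*{\qed}
\]

\section{Proof of the equivalence theorem (Theorem 2)}\label{a2}

A nonnegative concave $\Phi$ is increasing. Indeed, for $A,B\ge0$ and $s>1$ we
have $\Phi(A+B)\ge(1-1/s)\Phi(A)+\Phi(A+sB)/s\ge(1-1/s)\Phi(A)$, and we may let
$s\to\infty$. So Theorem~\ref{t1} applies under either hypothesis.

By \eqref{VR}, $(SD_\xi+\tau I)R_\xi=F$. The construction of $R_\xi$ works for
any matrix $F$ with $N$ rows, in particular for $F=I$, so $SD_\xi+\tau I$ is
invertible. Hence $R_\xi=T(\xi)F$ and $M(\xi)=F^\T D_\xi R_\xi$ are continuous
on $\Xi$. (The last representation is, up to transposition, the one in Lemma~A4
of PHM.)

Interchange $\xi$ and $\mu$ in \eqref{key}, transpose, and subtract the result
from \eqref{key}. The terms containing $S$ cancel, leaving
\begin{equation}\label{diff}
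M(\mu)-M(\xi)=\tau R_\xi^\T(D_\mu-D_\xi)R_\mu .
\end{equation}
Fix $\mu\in\Xi$ and let $\xi_\alpha=(1-\alpha)\bar\xi+\alpha\mu$ for
$0<\alpha<1$. By \eqref{diff},
\[
M(\xi_\alpha)-M(\bar\xi)=\alpha\tau R_{\bar\xi}^\T(D_\mu-D_{\bar\xi})R_{\xi_\alpha},
\]
and $R_{\xi_\alpha}\to R_{\bar\xi}$ as $\alpha\downarrow0$. Since $\Phi$ is
differentiable at $M(\bar\xi)$,
\begin{align}
\lim_{\alpha\downarrow0}\frac{\Phi\{M(\xi_\alpha)\}-\Phi\{M(\bar\xi)\}}{\alpha}
&=\tau\tr\big[\nabla\Phi\{M(\bar\xi)\}\,
R_{\bar\xi}^\T(D_\mu-D_{\bar\xi})R_{\bar\xi}\big]\notag\\
&=\tau\sum_{x\in\X}\{\mu(x)-\bar\xi(x)\}\,h(x,\bar\xi).\label{der}
\end{align}

The maximum of \eqref{der} over $\mu\in\Xi$ is $\tau\Delta(\bar\xi)$. To see
this, number the points so that the values $h_i=h(x_i,\bar\xi)$ are
nonincreasing. Then
\[
\sum_{i=1}^N\mu(x_i)h_i=h_n+\sum_{i=1}^N\mu(x_i)(h_i-h_n)
\le h_n+\frac1n\sum_{i=1}^n(h_i-h_n)=\frac1n\sum_{i=1}^n h_i,
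\]
with equality for the exact design on $x_1,\dots,x_n$.

If $\bar\xi$ is optimal, every difference quotient in \eqref{der} is nonpositive,
so $\Delta(\bar\xi)\le0$. For arbitrary $\bar\xi$, Theorem~\ref{t1} shows that
every such quotient is at least $\Phi\{M(\mu)\}-\Phi\{M(\bar\xi)\}$. Therefore
\[
\Phi\{M(\mu)\}-\Phi\{M(\bar\xi)\}\le\tau\Delta(\bar\xi)
\qquad\text{for all }\mu\in\Xi .
\]
This proves \eqref{bound}, and it shows that $\Delta(\bar\xi)\le0$ implies
optimality. \qed

\end{document}
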